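\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathrm{T}}
\renewcommand\epsilon{\varepsilon}
\renewcommand\theta{\vartheta}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Determinantal Representations and Secant Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kummer proved that every hyperbolic polynomial without real singularities has a multiple with a definite determinantal representation. We give a short and elementary proof of this theorem. The representation is read off from a polynomial family of hyperplanes containing the secant lines of the hypersurface. Such families are built from minors and divided differences, and definiteness is obtained by raising a polynomial of modulus less than one to a high power. No result from real algebraic geometry is assumed.
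\end{abstract}

\maketitle

\section{Introduction}

Let $h\in\R[x_0,\ldots,x_n]$ be homogeneous and let $e\in\R^{n+1}$ satisfy $h(e)\neq0$. One calls $h$ \textit{hyperbolic with respect to} $e$ if all roots of $t\mapsto h(a+te)$ are real, whatever the choice of $a\in\R^{n+1}$. The points $a$ for which none of these roots is positive form the \textit{hyperbolicity cone} of $h$. The basic examples are the polynomials
\[\det A(x),\qquad A(x)=x_0A_0+\ldots+x_nA_n,\]
where the $A_i$ are real symmetric matrices and $A(e)$ is positive definite. Such an expression is called a \textit{definite determinantal representation}. It implies hyperbolicity because real symmetric matrices have real eigenvalues.

How far this implication can be reversed has been studied intensively, above all in connection with the \textit{Generalized Lax Conjecture}. It predicted that every hyperbolicity cone is \textit{spectrahedral}, that is, of the form $\{a: A(a)\succeq0\}$. We recall some of the answers.
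\begin{itemize}
\item In three variables, every hyperbolic polynomial with $h(e)>0$ has a definite determinantal representation \cite{HV}.
\item In more variables, it can happen that no power of $h$ has one \cite{Bra}.
\item According to two recent preprints, the conjecture fails in general \cite{OAI} but holds for polynomials without real singularities \cite{KN}.
\end{itemize}
The positive result in the last item builds on the following theorem of Kummer \cite{Kum}, of which we give a new proof (Theorem \ref{thm:main}).

\begin{Thm*}
Suppose that $h\in\R[x_0,\ldots,x_n]$ is hyperbolic with respect to $e$ and that $\nabla h$ has no zero in $\R^{n+1}\smallsetminus\{0\}$. Then $q\cdot h$ has a definite determinantal representation for some hyperbolic polynomial $q\in\R[x_0,\ldots,x_n]$.
\end{Thm*}

The proof in \cite{Kum} starts from a positive definite B\'ezoutian. By means of Stengle's Positivstellensatz, a matrix version of Artin's theorem and the real Nullstellensatz, a multiple of it is written as a sum of squares of elements that generate a truncation of the module $\R[x]/(h)$. A computation in exterior squares then shows that multiplication by $x_0$ lifts to a symmetric matrix.

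We need none of these steps. Instead we consider linear forms $K(z,w;x)$ in $x$ that depend polynomially on two points $z,w$ and vanish at both of them whenever they are real zeros of $h$. The polynomials $K(z,w;e)$ form an ideal, and the proof consists of three observations.
\begin{enumerate}[(i)]
\item This ideal has no zero $(p,\overline p)$ with $0\neq p\in\C^{n+1}$.
\item An element of this ideal with positive definite coefficient matrix yields the desired representation.
\item Every bihomogeneous ideal with property (i) contains such an element.
\end{enumerate}
The only analytic facts we quote are Hurwitz's theorem on zeros of limits and the formula for the integral of a monomial over a sphere.

The closest earlier work is the argument reported by Kummer and Netzer \cite[\S\S2.2--2.4]{KN}. Families of linear forms with the above vanishing property appear there, as do the passage to their coefficient matrices and the use of the real line through $p$ and $\overline p$ at a non-real point $p$. That argument aims at the whole cone, and it takes the construction of \cite{Kum} as an input in order to get started near the real points. It goes on with curvature estimates, gluing, polynomial approximation and a factorization theorem for Hermitian matrix polynomials. Our point is that a divided difference can replace this input, and that for the theorem above no signs have to be controlled: in an ideal, non-vanishing is enough. Like \cite{Kum}, we obtain no information on the hyperbolicity cone of $q$.

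Statement (iii) is a consequence of a theorem of Quillen \cite{Qui}, rediscovered by Catlin and D'Angelo \cite{CD}, but we prove it directly. Hermitian positivity theorems have also been used to represent multiples of strictly stable polynomials as determinants, see \cite{VW} and the references there.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:secant} introduces the ideal. Statements (i), (ii) and (iii) are proved in Sections \ref{sec:hyp}, \ref{sec:det} and \ref{sec:pos}, respectively.

\section{Preliminaries and Notation}\label{sec:prelim}

Let $n\geq1$ and let $x,z,w$ be tuples of $n+1$ variables each, indexed from $0$ to $n$. A polynomial in $\R[z,w]$ is \textit{bihomogeneous of bidegree} $(k,l)$ if it is homogeneous of degree $k$ in $z$ and of degree $l$ in $w$. An ideal is \textit{bihomogeneous} if it contains the bihomogeneous components of its elements. Consider the column vector of scaled monomials
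\[v_N(z)=\Big(\sqrt{N!/\alpha!}\;z^\alpha\Big)_{|\alpha|=N}.\]
A polynomial of bidegree $(N,N)$ equals $v_N(z)^\T Gv_N(w)$ for a unique real matrix $G$, its \textit{coefficient matrix}. We call the polynomial \textit{definite} if $G$ is symmetric and positive definite. For instance, if
\[\rho=z_0w_0+\ldots+z_nw_n,\]
then the coefficient matrix of $\rho^N$ is the identity, by the multinomial theorem.

Until the end of Section \ref{sec:det}, the polynomial $h$ satisfies the hypotheses of the theorem with $e=(1,0,\ldots,0)$. We write $d\geq1$ for its degree, $\partial_0h$ for its derivative in $x_0$, and $Z\subseteq\R^{n+1}$ for its real zero set. The following facts are well known, compare \cite[Theorem 5.2]{HV}.

\begin{Lemma}\label{lem:simple}
We have $\partial_0h(a)\neq0$ for all $a\in Z\smallsetminus\{0\}$. Every $f\in\R[x]$ that vanishes on $Z\smallsetminus\{0\}$ is divisible by $h$.
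\end{Lemma}

\begin{proof}
Let $ct^k$, with $k\geq1$, be the lowest term of the nonzero polynomial $h(a+te)$. Since $\nabla h(a)\neq0$, there is $u\in\R^{n+1}$ with $\nabla h(a)\cdot u=c$. Then $h(a+te+su)\equiv c(t^k+s)$ modulo $(t^{k+1},st,s^2)$, so
\[\epsilon^{-k}h(a+\epsilon te+\epsilon^ku)\longrightarrow c(t^k+1)\qquad(\epsilon\searrow0)\]
locally uniformly in $t\in\C$. The polynomials on the left have only real roots. By Hurwitz's theorem so does $t^k+1$. Thus $k=1$, which is the first claim.

Since $h(e)\neq0$, we can write $f=qh+r$ with $r$ of degree less than $d$ in $x_0$. For $0\neq a'\in\R^n$ the polynomial $h(t,a')$ has $d$ distinct real roots by the first claim, and $r(t,a')$ vanishes at all of them. Hence $r=0$.
\end{proof}

\section{Secant Forms}\label{sec:secant}

\begin{Def}
A \textit{secant form} is a polynomial $K(z,w;x)=\sum_{i=0}^nx_iK_i(z,w)$, with $K_i\in\R[z,w]$, such that
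\[K(a,b;a)=K(a,b;b)=0\qquad\text{for all }a,b\in Z.\]
We put $J_h=\{K(z,w;e): K\text{ is a secant form}\}$.
\end{Def}

Secant forms can be added and multiplied by elements of $\R[z,w]$. Since $a$ and $b$ may be scaled independently within $Z$, the bihomogeneous components of a secant form with respect to $(z,w)$ are secant forms as well. Therefore $J_h$ is a bihomogeneous ideal of $\R[z,w]$. We will use three kinds of secant forms.

\begin{Example}\label{exp:trivial}
The polynomial $x_0h(z)$ is a secant form. So is every $3\times3$ minor of the matrix with columns $z,w,x$.
\end{Example}

\begin{Example}\label{exp:tangent}
Choose $g_0,\ldots,g_n\in\R[z,w]$ with
\[h(z)-h(w)=\sum_{i=0}^n(z_i-w_i)\,g_i(z,w),\]
for instance by taking divided differences in one variable after the other. Differentiating in $z_0$ and setting $w=z$ gives $g_0(z,z)=\partial_0h(z)$. For $1\leq j\leq n$ let
\[K(z,w;x)=\sum_{i=0}^n(z_jx_i-x_jz_i)\,g_i(z_jw,w_jz).\]
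This is a secant form, because $K(z,w;z)=0$ and
\[K(z,w;w)=h(z_jw)-h(w_jz)=z_j^dh(w)-w_j^dh(z).\]
Setting $x=e$ shows that $z_j\,g_0(z_jw,w_jz)\in J_h$.
\end{Example}

\section{Secant Forms and Hyperbolicity}\label{sec:hyp}

Geometrically, the next proof says that $e$ lies neither on a line joining two distinct conjugate points of the projective hypersurface, nor on the tangent hyperplane at a real point.

\begin{Thm}\label{thm:nozero}
For every $0\neq p\in\C^{n+1}$ there is $f\in J_h$ with $f(p,\overline p)\neq0$.
\end{Thm}

\begin{proof}
If $h(p)\neq0$, take $f=h(z)$. If $p,\overline p,e$ are linearly independent, take a suitable $3\times3$ minor of the matrix with columns $z,w,e$. Both lie in $J_h$ by Example \ref{exp:trivial}.

In the remaining case write $p=(p_0,p')$. Then $h(p)=0$, and the vectors $p',\overline{p'}\in\C^n$ are linearly dependent. Moreover $p'\neq0$, because $h(e)\neq0$. As $J_h$ is bihomogeneous, we may rescale $p$ so that $p_j=1$ for some $j\geq1$. Now $p'$ and $\overline{p'}$ are proportional and both have $j$th coordinate $1$, so $p'$ is real. By hyperbolicity the root $p_0$ of $h(t,p')$ is real too. Thus $\overline p=p\in Z$. The element $f=z_j\,g_0(z_jw,w_jz)$ from Example \ref{exp:tangent} then satisfies
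\[f(p,\overline p)=g_0(p,p)=\partial_0h(p),\]
which is nonzero by Lemma \ref{lem:simple}.
\end{proof}

\section{Secant Forms and Determinantal Representations}\label{sec:det}

\begin{Thm}\label{thm:detrep}
If $J_h$ contains a definite polynomial, then $h$ divides $\det B(x)$ for some real symmetric matrix $B(x)$ of linear forms with $B(e)$ positive definite.
\end{Thm}

\begin{proof}
Let $K$ be a secant form such that $K(z,w;e)$ is definite of bidegree $(N,N)$. Replace $K$ by its component of bidegree $(N,N)$, and then by $\frac12(K(z,w;x)+K(w,z;x))$. The result is still a secant form, and $K(z,w;e)$ has not changed. Taking coefficient matrices, we get
\[K(z,w;x)=v_N(z)^\T A(x)\,v_N(w),\]
where $A(x)$ is a real symmetric matrix of linear forms and $A(e)$ is positive definite.

Let $U$ be a matrix whose columns are a basis of the real span of $\{v_N(b): b\in Z\}$, and put $B(x)=U^\T A(x)U$. Then $B(e)$ is positive definite. Let $0\neq a\in Z$. For all $b\in Z$ we have
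\[v_N(b)^\T A(a)\,v_N(a)=K(b,a;a)=0,\]
so $U^\T A(a)v_N(a)=0$. Since $v_N(a)=Uc$ for some vector $c\neq0$, this says that $B(a)c=0$. Hence $\det B$ vanishes on $Z\smallsetminus\{0\}$, and Lemma \ref{lem:simple} shows that it is divisible by $h$.
\end{proof}

\section{A Positivstellensatz for Ideals}\label{sec:pos}

It remains to find a definite polynomial in $J_h$. We do this by showing that a high power of $\rho$ is congruent to a polynomial with very small coefficients.

\begin{Thm}\label{thm:pos}
Let $J\subseteq\R[z,w]$ be a bihomogeneous ideal that has no zero of the form $(p,\overline p)$ with $0\neq p\in\C^{n+1}$. Then $J$ contains a definite polynomial.
\end{Thm}

\begin{proof}
Let $S$ be the unit sphere of $\C^{n+1}$. Let $f_1,\ldots,f_r$ be bihomogeneous generators of $J$, of total degrees $m_1,\ldots,m_r$, and fix $m>\max_jm_j$. For $\epsilon>0$ the polynomial
\[F=\epsilon\sum_{j=1}^r\rho^{m-m_j}f_j(z,w)f_j(w,z)\in J\]
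has bidegree $(m,m)$ and is symmetric in $z$ and $w$. For $p\in S$ we have $F(p,\overline p)=\epsilon\sum_j|f_j(p,\overline p)|^2$. So we can choose $\epsilon$ such that $0<F(p,\overline p)\leq1$ for all $p\in S$.

By the Cauchy--Schwarz inequality, $|\rho|\leq1$ on $S\times S$, with equality only at the points $(p,\gamma\overline p)$ with $|\gamma|=1$. At these points $|\rho^m-F|=1-F(p,\overline p)<1$. Hence $|\rho|<1$ on the compact subset of $S\times S$ where $|\rho^m-F|\geq1$. For a sufficiently large $l$, the polynomial $E=\rho^l(\rho^m-F)$ therefore satisfies
\[\theta:=\max_{S\times S}|E|<1.\]

For $k\geq1$ put $N=k(l+m)$. Since $E\equiv\rho^{l+m}$ modulo $J$, we have
\[\rho^N-E^k\in J.\]
The coefficient matrix of this polynomial is $\mathrm{I}-Q$, where $Q$ is the coefficient matrix of $E^k$, a symmetric matrix of size $D=\binom{N+n}{n}$. To bound $Q$, recall that the rotation invariant probability measure $\sigma$ on $S$ satisfies
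\[\int_Sz^\alpha\overline z^\beta\,d\sigma=\delta_{\alpha\beta}\,\frac{n!\,\alpha!}{(n+|\alpha|)!},\]
see \cite[Propositions 1.4.8 and 1.4.9]{Rud}. In other words, the entries of $\sqrt D\,v_N$ are orthonormal in $L^2(\sigma)$. Consequently
\[\sum_{\alpha,\beta}Q_{\alpha\beta}^2=D^2\int_S\int_S|E(z,w)|^{2k}\,d\sigma(z)\,d\sigma(w)\leq D^2\theta^{2k}.\]
As $D$ grows only polynomially in $k$, the right-hand side is less than $1$ for large $k$. Then all eigenvalues of $Q$ have modulus less than $1$, and $\mathrm{I}-Q$ is positive definite.
\end{proof}

\begin{Remark}
A reader willing to quote Quillen's theorem \cite{Qui,CD} can stop after the first paragraph of this proof. That theorem gives that $\rho^lF$ is itself definite for large $l$.
\end{Remark}

Kummer's theorem now follows by combining the three steps.

\begin{Thm}\label{thm:main}
Suppose that $h\in\R[x_0,\ldots,x_n]$ is hyperbolic with respect to $e$ and that $\nabla h$ has no zero in $\R^{n+1}\smallsetminus\{0\}$. Then $q\cdot h$ has a definite determinantal representation for some hyperbolic polynomial $q\in\R[x_0,\ldots,x_n]$.
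\end{Thm}

\begin{proof}
Choose coordinates in which $e=(1,0,\ldots,0)$. If $n=0$, then $h=cx_0^d$ and we take $q=1/c$. Let $n\geq1$. By Theorems \ref{thm:nozero} and \ref{thm:pos}, the ideal $J_h$ contains a definite polynomial. Theorem \ref{thm:detrep} then gives $q\in\R[x]$ with $q\cdot h=\det B(x)$, where $B(x)$ is a real symmetric matrix of linear forms and $B(e)$ is positive definite. Being a factor of the hyperbolic polynomial $\det B$, the polynomial $q$ is homogeneous and hyperbolic with respect to $e$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bra} P.~Br\"and\'en, \textit{Obstructions to determinantal representability}, Adv. Math. \textbf{226} (2011), 1202--1212.

\bibitem{CD} D.~W. Catlin and J.~P. D'Angelo, \textit{A stabilization theorem for Hermitian forms and applications to holomorphic mappings}, Math. Res. Lett. \textbf{3} (1996), 149--166.

\bibitem{HV} J.~W. Helton and V.~Vinnikov, \textit{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. \textbf{60} (2007), 654--674.

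\bibitem{Kum} M.~Kummer, \textit{Determinantal representations and B\'ezoutians}, arXiv:1308.5560 (2013); published in Math. Z. \textbf{285} (2017), 445--459.

\bibitem{KN} M.~Kummer and T.~Netzer, \textit{The generalized Lax conjecture for strictly hyperbolic polynomials}, preprint (2026), arXiv:2609.24542.

\bibitem{OAI} OpenAI, \textit{A nonspectrahedral hyperbolicity cone}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Qui} D.~G. Quillen, \textit{On the representation of hermitian forms as sums of squares}, Invent. Math. \textbf{5} (1968), 237--242.

\bibitem{Rud} W.~Rudin, \textit{Function Theory in the Unit Ball of $\C^n$}, Springer, New York, 1980.

\bibitem{VW} V.~Vinnikov and H.~J. Woerdeman, \textit{Strictly stable Hurwitz polynomials and their determinantal representations}, Indag. Math. \textbf{37} (2026), 610--638.

\end{thebibliography}

\end{document}
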